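\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\overline{u}_l}
\newcommand{\ur}{\overline{u}_r}
\newcommand{\Con}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Periodic perturbations without convexity]{Riemann solutions under periodic perturbations at two infinities for 1-d scalar conservation laws without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35L67, 35B40}
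\keywords{conservation laws, non-convex flux, composite waves, periodic perturbations}

\begin{abstract}
We determine the large time behavior of entropy solutions of one-dimensional scalar conservation laws whose data coincide with two arbitrary bounded periodic functions near the two infinities. The flux is only assumed to be $C^1$ and not affine next to the two mean values. The solution converges to the Riemann solution, and each shock acquires a constant shift. If the flux has finite order on its contact set with the convex envelope, we obtain the optimal rates. In the non-degenerate case they are the rates $t^{-1}$ and $t^{-1/2}$ known for convex fluxes. In the degenerate case a new effect appears: a shock that is sonic on one side can amplify the periodic waves arriving from the other side.
\end{abstract}

\maketitle

\section{Introduction}

We study the entropy solution of
\begin{equation}\label{equ}
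\p_t u+\p_x f(u)=0,\qquad u(x,0)=u_0(x),\qquad x\in\R,\ t>0,
\end{equation}
where $f\in C^1(\R)$ need not be convex, and $u_0\in L^\infty(\R)$ satisfies
\begin{equation}\label{ic}
u_0(x)=\begin{cases}\ul+w_{0l}(x),& x<-N,\\ \ur+w_{0r}(x),& x>N.\end{cases}
\end{equation}
Here $w_{0l},w_{0r}$ are bounded functions with periods $p_l,p_r$ and mean zero. Nothing is assumed to be small.

The substitution $u\to-u$, $f(u)\to-f(-u)$ reverses the order of the states. So, unless stated otherwise, we take $\ul\le\ur$. Put $I=[\ul,\ur]$ and
\[
F(\xi)=\max_{w\in I}\,(w\xi-f(w)),\qquad A(\xi)=\{w\in I:\ w\xi-f(w)=F(\xi)\}.
\]
The Riemann solution with states $\ul,\ur$ is $u^R(x/t)$, where $u^R(\xi)\in A(\xi)$. The \emph{contact set} $\Con=\bigcup_\xi A(\xi)$ is the closed set on which $f$ equals its lower convex envelope on $I$. We call a component $(\alpha,\beta)$ of $I\setminus\Con$ a \emph{gap}, and $s=(f(\beta)-f(\alpha))/(\beta-\alpha)$ its speed. Note that $\alpha,\beta\in A(s)$. The Riemann solution is
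\begin{itemize}
\item[(1)] a shock wave, if $(\ul,\ur)$ is a gap;
\item[(2)] a rarefaction wave, if $\ul<\ur$ and $f$ is strictly convex on $I$;
\item[(3)] a constant, if $\ul=\ur$;
\item[(4)] in general a composite wave, with one shock for each gap. These shocks may be attached to rarefaction waves or to one another.
\end{itemize}

For convex fluxes, the decay of localized and of periodic perturbations of a constant goes back to Lax \cite{Lax}. Xin--Yuan--Yuan \cite{XYY} treated shocks and rarefaction waves under a single periodic perturbation. Yuan--Yuan \cite{YY} treated the data \eqref{ic} for $f''>0$. They proved the rate $t^{-1}$ for shocks, with an explicit shift, and the rate $t^{-1/2}$ for rarefaction waves and constants. Cao--Chen--Yang \cite{CCY} obtained profiles and rates for general bounded data when $f''\ge0$ vanishes only on a null set.

Less is known without convexity. Liu \cite{Liu} obtained algebraic rates for data that agree with Riemann data for large $|x|$. Convergence to non-convex wave patterns was studied by Petrosyan \cite{Pe}, Kruzhkov--Petrosyan \cite{KP} and Henkin--Shananin \cite{HS}, who locate the shocks for data of bounded variation. Adimurthi--Ghoshal \cite{AG} showed that a single shock emerges in finite time if $f$ is convex or concave on each side of an interval and the ranges of the far-field data satisfy certain chord conditions. For purely periodic data, see Dafermos \cite{D85} for one inflection point and Panov \cite{P13,P17} for general fluxes. We know of no result that gives uniform rates or limiting shifts for \eqref{ic} with a general flux.

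\medskip

The arguments of \cite{XYY,YY,CCY} use straight backward characteristics, divides, or a Lax--Oleinik formula. These tools are not available here. Shocks can split and emit waves, the one-sided Oleinik estimate fails, and the time invariants of \cite{Liu,YY} are only monotone. We use three substitutes.
\begin{itemize}
\item If the primitive of the data is within bounded distance of a convex function, then $u(\cdot,t)$ can decrease only across intervals of states on which $f$ is nearly affine (Proposition \ref{Prop-descent}). The idea of measuring oscillations by the distance of $f$ from affine functions is taken from the length estimate of Marconi \cite{Mar}. Our estimate involves no length, and its proof is elementary.
\item A maximum principle coming from scale invariance, in the spirit of B\'enilan--Crandall \cite{BC}, removes the states lying in the gaps (Lemma \ref{Lem-scaling}).
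\item Stationary barriers for the primitive control the positions of the shocks.
\end{itemize}

With these tools we extend the three theorems of \cite{YY} to non-convex fluxes and to all Riemann solutions, with optimal exponents. If $f$ has order at most $k$ on $\Con$, the convex theory suggests the uniform rate $t^{-1/(k+1)}$. We prove this rate outside shrinking neighborhoods of the shocks. We also show that it can fail next to a shock, and we find the rate that replaces it.

Section 2 states the results and Section 3 develops the tools. Section 4 proves convergence and constructs the shock curves. Section 5 deals with the shifts, Section 6 with the rates, and Section 7 with optimality.

\section{Main results}

Let $U$ be the Lipschitz function with $U_x=u$, $U_t=-f(u)$ and $U(0,0)=0$. For $v,w\in\R$ put
\[
V^w(x,t)=U(x,t)-wx+tf(w),\qquad \sigma(v,w)=\int_0^1f'(v+\theta(w-v))\,d\theta .
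\]
Let $u_l,u_r$ be the periodic entropy solutions with data $\ul+w_{0l}$, $\ur+w_{0r}$, and let $U_l,U_r$ be their primitives, normalized in the same way. Throughout we assume:
\begin{equation}\tag{H}\label{H}
\text{$f$ is not affine on any interval that has $\ul$ or $\ur$ as an endpoint.}
\end{equation}
Some such condition is needed, since small periodic waves do not decay if $f$ is affine near $\ul$. By Lemma \ref{Lem-per}, the periodic functions
\[
W_l=U_l-\ul x+tf(\ul),\qquad W_r=U_r-\ur x+tf(\ur)
\]
converge uniformly to constants $c_l,c_r$ as $t\to\infty$.

We say that $f$ has \emph{order} $\kappa=\kappa(w)\ge1$ at $w$ if $f$ is $C^{\kappa+1}$ near $w$, $f^{(j)}(w)=0$ for $2\le j\le\kappa$, and $f^{(\kappa+1)}(w)\neq0$. Thus order one means $f''(w)\ne0$. Statements about $u(\cdot,t)$ hold for a.e.\ $x$, and suprema are essential. The constants $C,c>0$ are independent of $x$ and $t$.

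\begin{Thm}\label{Thm-shock}
Let $\ul\ne\ur$, in either order, and $s=\sigma(\ul,\ur)$. Suppose that $f'(\ul)>s>f'(\ur)$, and that $\sigma(\ul,w)>s$ for all $w$ strictly between $\ul$ and $\ur$. Then there is a Lipschitz curve $X$ such that, for all large $t$,
\[
u(x,t)=\begin{cases}u_l(x,t),&x<X(t),\\ u_r(x,t),&x>X(t).\end{cases}
\]
Moreover $X(t)-st\to X_\infty$, where
\begin{equation}\label{shift}
X_\infty=\frac1{\ul-\ur}\Big[\int_{-\infty}^0(u_0-\ul-w_{0l})\,dx+\int_0^\infty(u_0-\ur-w_{0r})\,dx-c_l+c_r\Big].
\end{equation}
If $f$ has order at most $m$ at $\ul$ and $\ur$, then for large $t$
\begin{equation}\label{rate-Lax}
\sup_{x<X(t)}|u-\ul|+\sup_{x>X(t)}|u-\ur|+|X(t)-st-X_\infty|\le Ct^{-1/m}.
\end{equation}
\end{Thm}

The next theorem covers every Riemann solution. Let $\Gamma=\{(\xi,w):w\in A(\xi)\}$.

\begin{Thm}\label{Thm-general}
\textup{(i)} $\sup_{x}\dist\big((x/t,u(x,t)),\Gamma\big)\to0$ as $t\to\infty$.

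\textup{(ii)} For every gap $(\alpha,\beta)$, with speed $s$, there is a Lipschitz curve $X$, defined for large $t$, such that
\begin{equation}\label{curve}
\limsup_{t\to\infty}\sup_{x<X(t)}u(x,t)\le\alpha,\qquad \liminf_{t\to\infty}\inf_{x>X(t)}u(x,t)\ge\beta .
\end{equation}

\textup{(iii)} $X(t)-st$ has a finite limit. If $A(s)=\{\alpha,\beta\}$, this limit equals $\frac{\mu(\alpha)-\mu(\beta)}{\beta-\alpha}$, where $\mu(w)=\lim_{t\to\infty}\inf_xV^w(x,t)$.
\end{Thm}

For the rates, suppose that $f$ has finite order at each point of $\Con$, and let $k$ be the largest of these orders. Then there are finitely many gaps $(\alpha_j,\beta_j)$, $1\le j\le n$ (see Section 6). We number them from left to right and denote their speeds and curves by $s_j$ and $X_j$. Put $\beta_0=\ul$, $\alpha_{n+1}=\ur$, $X_0=-\infty$ and $X_{n+1}=+\infty$. For $0\le j\le n$, let $r_j(\xi)$ be the maximizer of $w\xi-f(w)$ on $[\beta_j,\alpha_{j+1}]$. Thus $r_j(x/t)$ is the $j$-th continuous piece of the Riemann solution, extended by constants.

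Call $\ul$ \emph{non-sonic} if it is the endpoint of a gap whose speed differs from $f'(\ul)$, and likewise for $\ur$. Let $m$ be the largest order of $f$ at a non-sonic end state, and let $m=1$ if there is none.

\begin{Thm}\label{Thm-rate}
Under these assumptions there are constants $X_j^\infty$ such that, for large $t$,
\begin{equation}\label{rate-shift}
|X_j(t)-s_jt-X_j^\infty|\le Ct^{-1/k},\qquad 1\le j\le n,
\end{equation}
and, for $0\le j\le n$,
\begin{equation}\label{rate-all}
\sup_{X_j(t)<x<X_{j+1}(t)}|u(x,t)-r_j(x/t)|\le C\big(t^{-\frac1{k+1}}+t^{-\frac1{km}}\big).
\end{equation}
The term $t^{-1/(km)}$ can be omitted at points whose distance from the curves exceeds $Ct^{-1/k}$.
\end{Thm}

\begin{Thm}\label{Thm-sharp}
For all integers $1\le m\le k$, each of the exponents $1/m$ in \eqref{rate-Lax}, $1/k$ in \eqref{rate-shift}, and $1/(k+1)$ and $1/(km)$ in \eqref{rate-all} is optimal.
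\end{Thm}

If $f''>0$, then $k=m=1$, $c_l=\min_x\int_0^xw_{0l}$ and $c_r=\min_x\int_0^xw_{0r}$, and we recover \cite[Theorems 2.1--2.3]{YY}. The same rates $t^{-1}$ and $t^{-1/2}$ hold for every $C^2$ flux with $f''\neq0$ on $\Con$, whatever its shape elsewhere. Theorem \ref{Thm-rate} applies to every non-affine analytic flux. For $m\ge2$, the second term in \eqref{rate-all} is the larger one.

\section{Preliminaries}

We use the following standard facts.

(a) Entropy solutions belong to $C([0,\infty);L^1_{loc})$, preserve order and have finite speed of propagation. Any two of them satisfy (see \cite{Kr,Dbook})
\begin{equation}\label{Kato}
\p_t(u-v)^++\p_x\big[\sigma(u,v)(u-v)^+\big]\le0 .
\end{equation}
Monotone conservative difference schemes converge to them in $L^1_{loc}$ at each time \cite{CM}.

(b) The primitive $U$ is a viscosity solution of $U_t+f(U_x)=0$ (see \cite{KR}; bounded data follow by approximation). Let $J$ be a closed interval, possibly unbounded. If a Lipschitz subsolution lies below a Lipschitz supersolution on the parabolic boundary of $J\times[t_0,t_1]$, then it does so everywhere in this set \cite{CL}. In particular, $\inf_xV^w$ is nondecreasing and $\sup_xV^w$ is nonincreasing in $t$. A Lipschitz function of $x$ alone is a supersolution if its slopes lie in an interval on which the flux is nonnegative.

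The primitive of the Riemann solution is $U^R=tF(x/t)$. By \eqref{ic} and (b), there is $K$ such that
\begin{equation}\label{K}
|U-U^R|\le K\qquad\text{for all }x\in\R,\ t\ge0 .
\end{equation}
Let $\Lambda$ bound $|f'|$ on an interval containing the values of $u,u_l,u_r$. Then $u=u_l$ for $x<-N-\Lambda t$, and $u=u_r$ for $x>N+\Lambda t$.

\begin{Lem}\label{Lem-sweep}
Let $u,v$ be entropy solutions and let $Z$ be Lipschitz on $[t_0,t_1]$. Suppose that $\sigma(u,v)\ge Z'(t)$ a.e.\ on $\{x<Z(t),\,u>v\}$. If $u\le v$ on $x<Z(t)$ at $t=t_0$, then the same holds at $t=t_1$. The analogous statement holds on $x>Z(t)$, with the condition $\sigma(u,v)\le Z'(t)$.
\end{Lem}
\begin{proof}
Test \eqref{Kato} with $\chi(\frac{Z(t)-x}h)\chi(\frac{x-x_1-Ct}h)$, where $\chi(z)=\min\{z^+,1\}$ and $C\ge\sup|\sigma(u,v)|$. Both lateral terms have the favorable sign. Let $h\to0$ and $x_1\to-\infty$.
\end{proof}

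For a compact interval $J$, put $\Delta(J)=\min_{\lambda\in\R}\osc_{w\in J}(f(w)-\lambda w)$. This quantity increases with $J$ and is continuous in the endpoints. It vanishes exactly when $f$ is affine on $J$. If $f$ has order at most $k$ on a compact set $E$, then there are $r,c>0$ such that
\begin{equation}\label{Delta}
\Delta(J)\ge c|J|^{k+1}\qquad\text{for all $J$ in the $r$-neighborhood of $E$.}
\end{equation}
Indeed, where $|f^{(\kappa+1)}|\ge c$, the $(\kappa+1)$-th difference of $f$ with step $|J|/(\kappa+1)$ has modulus at least $c(|J|/(\kappa+1))^{\kappa+1}$ and at most $2^{\kappa+1}\Delta(J)$. Compactness gives \eqref{Delta}.

We say that $u(\cdot,t)$ \emph{descends across} $[v_1,v_2]$ if, for some $x_0$, both $\{x<x_0:u>v_2\}$ and $\{x>x_0:u<v_1\}$ have positive measure.

\begin{Prop}\label{Prop-descent}
Let $u$ be any bounded entropy solution, and suppose that $|U(\cdot,t_0)-\Phi|\le K$ for some convex function $\Phi$. If $t>t_0$ and $u(\cdot,t)$ descends across $[v_1,v_2]$, then there is $v_*\in[v_1,v_2]$ such that
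\[
\max\big\{\Delta([v_1,v_*]),\ \Delta([v_*,v_2])\big\}\le\frac{2K}{t-t_0}.
\]
In particular, if $f$ is not affine on $[v_1,v_2]$, such a descent is impossible for large $t$.
\end{Prop}
\begin{proof}
Take $t_0=0$. Passing to a moving frame adds a linear function to $f$ and does not change $\Delta$. So we may assume that $f'\ge0$ on the convex hull of the range of $u_0$. Consider the upwind scheme
\[
U_j^0=U(jh,0),\qquad u_j^n=\frac{U_j^n-U_{j-1}^n}h,\qquad U_j^{n+1}=U_j^n-\tau f(u_j^n),
\]
where $\tau/h$ is fixed, $(\tau/h)f'\le1$, and $t=n_*\tau$. Then $u_j^{n+1}$ lies between $u_{j-1}^n$ and $u_j^n$.

By (a), for small $h$ there are indices $i_{n_*}<i'_{n_*}$ such that
\begin{equation}\label{paths}
u^n_{i_n}>v_2,\qquad u^n_{i'_n}<v_1
\end{equation}
holds for $n=n_*$. Going backward, choose $i_n\in\{i_{n+1}-1,i_{n+1}\}$ and $i'_n\in\{i'_{n+1}-1,i'_{n+1}\}$ so that \eqref{paths} persists. If $i_{n+1}<i'_{n+1}$, then $i_n\le i'_n$, and \eqref{paths} excludes equality. So $i_n<i'_n$ for all $n$.

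Fix $w\in[v_1,v_2]$ and put $V_j^n=U_j^n-wjh+n\tau f(w)$. Then
\[
V_j^{n+1}=V_j^n-\tfrac\tau h\,\sigma(u_j^n,w)\,(V_j^n-V_{j-1}^n)
\]
lies between $V_{j-1}^n$ and $V_j^n$. By \eqref{paths}, $V^n_{i_n-1}<V^n_{i_n}$ and $V^n_{i'_n}<V^n_{i'_n-1}$. Hence
\begin{gather*}
L_n:=\inf_{j\le i_n-1}V_j^n=\inf_{j\le i_n}V_j^n,\qquad
L'_n:=\inf_{j\ge i'_n}V_j^n=\inf_{j\ge i'_n-1}V_j^n,\\
M_n:=\max_{i_n\le j\le i'_n-1}V_j^n=\max_{i_n-1\le j\le i'_n}V_j^n .
\end{gather*}
Use the first expression at step $n+1$ and the second at step $n$. This gives $L_{n+1}\ge L_n$, $L'_{n+1}\ge L'_n$ and $M_{n+1}\le M_n$. Therefore, for $n=n_*$,
\[
L_0\le V^n_{i_n}\le M_0,\qquad L'_0\le V^n_{i'_n}\le M_0 .
\]

Let $x_1=i_0h$, $x_2=i'_0h$, $\phi(x)=\Phi(x)-wx$ and $v_0=\frac{\Phi(x_2)-\Phi(x_1)}{x_2-x_1}$. If $w\ge v_0$, then $\phi(x_1)\ge\phi(x_2)$. By convexity, $\phi\ge\phi(x_1)$ on $(-\infty,x_1]$ and $\phi\le\phi(x_1)$ on $[x_1,x_2]$. So $L_0\ge\phi(x_1)-K$ and $M_0\le\phi(x_1)+K$, that is,
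\[
\big|tf(w)+U^n_{i_n}-\Phi(x_1)-w(i_nh-x_1)\big|\le K .
\]
The paths do not depend on $w$. Thus $tf$ is within $K$ of an affine function on $[v_1,v_2]\cap[v_0,\infty)$. For $w\le v_0$, argue in the same way with $L'_0$, $i'_n$ and $x_2$. Take for $v_*$ the point of $[v_1,v_2]$ nearest to $v_0$.

Finally, if descents occur at arbitrarily large times, then $f$ is affine on $[v_1,v_*]$ and on $[v_*,v_2]$ for some $v_*$. Since $f\in C^1$, it is then affine on $[v_1,v_2]$.
\end{proof}

\begin{Lem}\label{Lem-range}
$\sup_x\dist(u(x,t),I)\to0$ as $t\to\infty$.
\end{Lem}
\begin{proof}
Let $v_2>\ur$. By \eqref{H}, there is $v_1\in(\ur,v_2)$ such that $f$ is not affine on $[v_1,v_2]$. By \eqref{K}, $u(\cdot,t)<v_1$ on sets of positive measure arbitrarily far to the right. So $\sup u(\cdot,t)>v_2$ would force a descent across $[v_1,v_2]$. This is impossible for large $t$ by Proposition \ref{Prop-descent} with $\Phi=U^R(\cdot,0)$. The lower bound is symmetric.
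\end{proof}

The next lemma is essentially known (cf.\ \cite{D85,P13,P17}). We include the short proof. The same statement holds for $u_r$.

\begin{Lem}\label{Lem-per}
The function $\e_l(t)=\|u_l(\cdot,t)-\ul\|_\infty$ decreases to $0$. There is a constant $c_l$ such that
\[
\sup_x|W_l(x,t)-c_l|\le\osc W_l(\cdot,t)\le p_l\e_l(t).
\]
If $f$ has order at most $m$ at $\ul$, then $\e_l(t)\le Ct^{-1/m}$. If $f$ lies above its tangent at $\ul$, then $c_l=\min W_l(\cdot,0)$.
\end{Lem}
\begin{proof}
The first claim follows from the maximum principle and Lemma \ref{Lem-range}, applied with both states equal to $\ul$. By (b), the ranges of $W_l(\cdot,t)$ are nested intervals. Their lengths are at most $p_l\e_l(t)$, which gives $c_l$.

By periodicity, $u_l(\cdot,2t)$ descends across every closed interval in $(\ul,\sup u_l(\cdot,2t))$ and in $(\inf u_l(\cdot,2t),\ul)$. Apply Proposition \ref{Prop-descent} from time $t$, with $\Phi$ affine and $K=p_l\e_l(t)$. With \eqref{Delta}, this yields $\e_l(2t)^{m+1}\le C\e_l(t)/t$ for large $t$. So $z(t)=t^{1/m}\e_l(t)$ satisfies $z(2t)^{m+1}\le Cz(t)$, and is therefore bounded.

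In the last case, $W_l(x+f'(\ul)t,t)$ is nonincreasing in $t$, so $\min W_l$ is constant.
\end{proof}

\begin{Lem}\label{Lem-scaling}
Let $L=U-xu+tf(u)$ and $Q=[x_1,x_2]\times[t_1,t_2]$, with $t_1>0$. Suppose that $L\le B$ a.e.\ in a neighborhood of the parabolic boundary of $Q$, relative to $\{t\ge t_1\}$. Then $L\le B$ a.e.\ in $Q$.
\end{Lem}
\begin{proof}
For $\lambda>1$, the function $U_\lambda(x,t)=\lambda^{-1}U(\lambda x,\lambda t)$ is a viscosity solution. For a.e.\ $(x,t)$,
\[
U(x,t)-U_\lambda(x,t)=\int_1^\lambda L(\theta x,\theta t)\,\theta^{-2}\,d\theta .
\]
If $\lambda$ is close to $1$, this gives $U\le U_\lambda+B(1-\lambda^{-1})$ a.e.\ near the parabolic boundary, and hence on it by continuity. By (b), the inequality holds in $Q$. Divide by $1-\lambda^{-1}$ and let $\lambda\downarrow1$ at the points where $U$ is differentiable.
\end{proof}

\section{Convergence to Riemann solutions}

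\begin{proof}[Proof of Theorem \ref{Thm-general}(i)]
Let $\e=\max\{\e_l,\e_r\}$. Fix $t_1>0$, let $T>\max\{t_1,N\}$, and put $Q=\{|x|\le(\Lambda+1)T,\ t_1\le t\le T\}$. For $x<-N-\Lambda t$ we have $u=u_l$ and $U^R=\ul x-tf(\ul)$, so
\[
L=(U-U^R)-x(u_l-\ul)+t(f(u_l)-f(\ul)).
\]
A similar identity holds for $x>N+\Lambda t$. On $\{|x|\le N+\Lambda t,\ t\le2t_1\}$, the function $L$ is bounded independently of $T$. So Lemma \ref{Lem-scaling} gives $L\le C(t_1)+CT\e(t_1)$ in $Q$. By continuity in time, this also holds at $t=T$. In view of \eqref{K}, we obtain, with $\xi=x/T$,
\[
F(\xi)-\xi u(x,T)+f(u(x,T))\le\frac{C(t_1)+K}T+C\e(t_1),\qquad|\xi|\le\Lambda+1 .
\]
Let $T\to\infty$ and then $t_1\to\infty$. On $[-\Lambda-1,\Lambda+1]\times I$, the continuous function $F(\xi)-\xi w+f(w)$ is nonnegative and vanishes only on $\Gamma$. With Lemma \ref{Lem-range}, this proves the claim for $|\xi|\le\Lambda+1$. For larger $|\xi|$ it follows from Lemma \ref{Lem-per}.
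\end{proof}

To study the shocks of speed $s$ we use \emph{the frame of speed $s$}. We set
\[
y=x-st,\qquad g(w)=f(w)-sw+F(s),
\]
subtract $tF(s)$ from $U,U^R,U_l,U_r$, and keep the same letters. The flux is now $g$, and $\sigma$ refers to $g$. We have $V^w=U-wy+tg(w)$. Moreover $g\ge0$ on $I$, and its zero set in $I$ is $A(s)$. Write $a=\min A(s)$ and $b=\max A(s)$. Then $U^R\ge\max\{ay,by\}$ and $U^R(0,t)=0$.

The reflection $(y,u)\to(-y,-u)$, $g(w)\to g(-w)$ preserves our hypotheses and exchanges left and right. We therefore prove only one of each pair of mirror statements. By part (i), for every fixed $R$,
\begin{equation}\label{box}
\sup_{|y|\le R}\dist(u(y,t),A(s))\to0,\qquad H(t):=\sup_{|y|\le R,\ \tau\ge t}|g(u(y,\tau))|\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm-general}(ii)]
Let $p=(\alpha+\beta)/2$ and $d=(\beta-\alpha)/4$. For small $\eta\in(0,d)$, the flux is not affine on $[\alpha+\eta,\beta-\eta]$. By part (i) and Proposition \ref{Prop-descent}, for large $t$ the function $u(\cdot,t)$ takes no values in this interval and does not descend across it. So, in the frame of speed $s$, there is a point $Y(t)$ with $u<\alpha+\eta$ on its left and $u>\beta-\eta$ on its right. Then
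\begin{equation}\label{corner}
V^p(y,t)-V^p(Y(t),t)\ge d\,|y-Y(t)|\qquad\text{for all }y .
\end{equation}
Thus $Y(t)$ is the minimizer of $V^p(\cdot,t)$ and does not depend on $\eta$. This gives \eqref{curve} with $X=st+Y$.

The function $U^R-py$ is minimal at $y=0$, so \eqref{K} and \eqref{corner} give $|Y|\le2K/d$. Adding \eqref{corner} at $(Y(t'),t)$ and at $(Y(t),t')$, we get, for $R>2K/d$ and $t'\ge t$,
\begin{equation}\label{Lip}
d\,|Y(t')-Y(t)|\le\sup_{|y|\le R}|U(y,t')-U(y,t)|\le H(t)(t'-t).
\end{equation}
So $Y$ is Lipschitz, and $Y'\to0$.
\end{proof}

\section{Stability of shock waves}

We begin with the non-sonic side of a shock.

\begin{Lem}\label{Lem-glue}
If $(\ul,\beta)$ is a gap with speed $s<f'(\ul)$, then $u=u_l$ on $x<X(t)$ for all large $t$.
\end{Lem}
\begin{proof}
Use the frame of speed $s$, and put $\lambda=g'(\ul)/2>0$. By Lemmas \ref{Lem-range} and \ref{Lem-per}, \eqref{curve} and \eqref{Lip}, there is $t_0$ such that $\sigma(u,u_l)\ge\lambda\ge Y'$ for $y<Y(t)$ and $t\ge t_0$. Choose $y_0$ with $u=u_l$ on $y<y_0$ at time $t_0$. Apply Lemma \ref{Lem-sweep} to $(u,u_l)$ and to $(u_l,u)$, with $Z=\min\{Y,\,y_0+\lambda(t-t_0)\}$. For large $t$ we have $Z=Y$.
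\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-shock}]
The statement is invariant under $u\to-u$, so let $\ul<\ur$. Then $(\ul,\ur)$ is a gap, and Lemma \ref{Lem-glue} and its mirror image give the first assertion.

Let $M_l,M_r$ be the two integrals in \eqref{shift}. We have $U=U_l-M_l$ far to the left, and hence on $x\le X(t)$. Likewise $U=U_r+M_r$ on $x\ge X(t)$. Equating the two expressions at $X(t)$ gives
\[
(\ul-\ur)(X(t)-st)=M_l+M_r-W_l(X(t),t)+W_r(X(t),t).
\]
Lemma \ref{Lem-per} completes the proof.
\end{proof}

On a sonic side the solution need not become periodic. The following lemma takes the place of Lemma \ref{Lem-glue}.

\begin{Lem}\label{Lem-rise}
In the frame of speed $s$, let $R>1$, and suppose that $u\le\ur$ for $y<1-R$ and $t\ge t_1$. Suppose also that $V^a(y,t_1)-V^a(z,t_1)\le\e$ whenever $z\le y\le1-R$. Then
\[
V^a(y,t)-V^a(z,t)\le\e\qquad\text{whenever }z\le y\le-R,\ t\ge t_1 .
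\]
\end{Lem}
\begin{proof}
The function $V=V^a$ is a viscosity solution of $V_t+g(a+V_y)=0$. Since $U^R-ay$ is nonincreasing on $y\le0$, \eqref{K} gives $V(y,t)-V(z,t)\le2K$ for $z\le y\le0$.

Let $\chi$ be smooth and nondecreasing on $(-\infty,1-R)$, with $\chi=0$ for $y\le-R$ and $\chi\to\infty$ as $y\to1-R$. For $\theta,\nu>0$, the function
\[
\Psi=V(y,t)-V(z,t')-\chi(y)+\theta^2z-\theta(t+t')-(t-t')^2/\nu
\]
attains its maximum on $\{z\le y<1-R,\ t,t'\ge t_1\}$. Suppose that the lemma fails. Then there is $\e'>\e$ such that $\max\Psi>\e'$ for all small $\theta$ and all $\nu$.

Since $V$ is Lipschitz, $\Psi\le V(y,\tau)-V(z,\tau)+C\nu$ for both $\tau=t$ and $\tau=t'$. So for small $\nu$ the maximum point has $z<y$ and $t,t'>t_1$. There the viscosity inequalities read
\[
\theta+\tfrac{2(t-t')}\nu+g(a+\chi'(y))\le0\le-\theta+\tfrac{2(t-t')}\nu+g(a+\theta^2).
\]
As $V(\cdot,t)-\chi$ has a local maximum at $y$ and $u\le\ur$ nearby, we have $a\le a+\chi'(y)\le\ur$. Hence $g(a+\chi'(y))\ge0$. It follows that $2\theta\le g(a+\theta^2)\le C\theta^2$, which is false for small $\theta$.
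\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-general}(iii)]
Use the frame of speed $s$. Choose $R_0>2K/d$ and $T_0$ such that, for $t\ge T_0$, we have $u<\ur$ on $y<-R_0$ and $u>\ul$ on $y>R_0$. Let $\e>0$. Choose $t_1\ge T_0$ so that $W_l(\cdot,t_1)$ and $W_r(\cdot,t_1)$ have oscillation at most $\e$. Then choose $R>R_0+1+2K/(b-a)$ so that, at time $t_1$, $u=u_l$ on $y<1-R$ and $u=u_r$ on $y>R-1$. Since $a\ge\ul$, Lemma \ref{Lem-rise} applies.

We now compare $V^a(y,t)$ with $V^a(-R,t)$.
\begin{itemize}
\item For $y\le-R$, Lemma \ref{Lem-rise} gives $V^a(y,t)\ge V^a(-R,t)-\e$.
\item For $|y|\le R$, \eqref{box} gives $V^a(y,t)\ge V^a(-R,t)-o(1)$.
\item For $y\ge R$, \eqref{K} gives $V^a(y,t)\ge(b-a)R-K\ge K\ge V^a(0,t)$.
\end{itemize}
The function $\inf_yV^a(y,t)$ is nondecreasing and lies in $[-K,K]$, so it has a limit $\mu(a)$. Hence
\begin{equation}\label{ends}
\mu(a)-o(1)\le V^a(-R,t)\le\mu(a)+\e+o(1).
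\end{equation}
The mirror statement holds for $V^b(R,t)$. Therefore $U(\pm R,t')\le U(\pm R,t)+2\e$ for $t'\ge t$ and $t$ large.

By \eqref{box}, on $[-R,R]$ the function $U(\cdot,t)$ is within $o(1)$ of a function with slopes in $[a,b]$. Such a function is a stationary supersolution. By (b),
\[
U(y,t')\le U(y,t)+3\e\qquad\text{for }|y|\le R,\ t'\ge t,\ t\text{ large}.
\]
So $\limsup_tU(y,t)\le\liminf_tU(y,t)+3\e$ for $|y|\le R_0$. Since $\e$ is arbitrary and $U$ is Lipschitz, $U(\cdot,t)$ converges uniformly on $[-R_0,R_0]$. By the first inequality in \eqref{Lip}, $Y(t)$ converges.

If $A(s)=\{\alpha,\beta\}$, then $u=\alpha+o(1)$ on $(-R,Y(t))$. So \eqref{ends} gives $V^\alpha(Y(t),t)\to\mu(\alpha)$. Likewise $V^\beta(Y(t),t)\to\mu(\beta)$. The formula follows from $V^\alpha-V^\beta=(\beta-\alpha)y$.
\end{proof}

\section{Stabilities of composite waves, rarefaction waves and constants}

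In this section $f$ has order at most $k$ on $\Con$. Each point of $\Con$ then has a punctured neighborhood on which $f''\neq0$. A gap with endpoints interior to $I$ satisfies $f'(\alpha)=f'(\beta)$, so by Rolle's theorem it cannot lie in such a neighborhood. Hence the gaps cannot accumulate, and they are finite in number. Also $f$ is strictly convex on each $[\beta_j,\alpha_{j+1}]$.

If $\xi<\xi'$ and $w=r_j(\xi)<w'=r_j(\xi')$, then $\xi\le f'\le\xi'$ on $[w,w']$. So $\Delta([w,w'])\le(w'-w)(\xi'-\xi)$, and \eqref{Delta} gives
\begin{equation}\label{Holder}
|r_j(\xi')-r_j(\xi)|\le C|\xi'-\xi|^{1/k}.
\end{equation}
We will twice use the following consequence of dyadic iteration. If $\phi\ge0$ is bounded and $\gamma>0$, then
\begin{equation}\label{iter}
\phi(t)\le Ct^{-\gamma}+o(1)\phi(t/2)\quad\Longrightarrow\quad\phi(t)=O(t^{-\gamma}).
\end{equation}

Fix the speed $s$ of a gap and work in its frame. Write $A(s)=\{a=w_0<\dots<w_q=b\}$ and $\kappa_i=\kappa(w_i)$. Let $Y_i$ be the curve of the gap $(w_{i-1},w_i)$, so that $Y_1\le\dots\le Y_q$. Since $g\ge0$ on $I$, Taylor's formula gives $c,\eta>0$ such that, for $0\le\theta\le\eta$,
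\begin{equation}\label{shape}
g'(w_i+\theta)\ge c\theta^{\kappa_i}\quad(i<q),\qquad g'(w_i-\theta)\le-c\theta^{\kappa_i}\quad(i>0).
\end{equation}
To the left of $a$, one of two cases occurs:
\begin{itemize}
\item[$(+)$] $g'(a-\theta)\le-c\theta^{\kappa_0}$ for $0\le\theta\le\eta$, and $g\ge0$ on $[\ul-\eta,\ur]$;
\item[$(-)$] $a=\ul$, and $g'(a-\theta)\ge c\theta^{\kappa_0}$ for $0\le\theta\le\eta$.
\end{itemize}
The mirror alternative holds at $b$. We take $2\eta$ smaller than the distance between any two distinct points of $A(s)\cup\{\ul,\ur\}$. Choose $T_0$ so that, for $t\ge T_0$,
\[
\dist(u,I),\ \e_l,\ \e_r\le\eta,\qquad u\le w_{i-1}+\eta\ \text{ on }y<Y_i,\qquad u\ge w_i-\eta\ \text{ on }y>Y_i .
\]

\begin{Lem}\label{Lem-outer}
If $R$ is large enough, then for $y<-R$ and $t\ge T_0$,
\begin{equation}\label{outer}
u(y,t)\le a+Ct^{-1/\kappa_0},\qquad V^a(y,t)\ge V^a(-R,t)-Ct^{-1/k}.
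\end{equation}
In case $(-)$, we also have $u=u_l$ there.
\end{Lem}
\begin{proof}
Take $R$ so large that $|Y_i|<R$ for all $i$, and $u=u_l$ on $y<-R$ at time $T_0$.

If $a>\ul$, then $u\le a$ on $y<-R$ at time $T_0$, and $\sigma(u,a)\ge0$ on $\{y<-R,\,u>a\}$. Lemma \ref{Lem-sweep} with $Z\equiv-R$ gives $u\le a$ on $y<-R$. This implies \eqref{outer}.

In case $(-)$ we have $\sigma(u,u_l)\ge0$ on $y<-R$, and the same lemma gives $u=u_l$ there.

It remains to treat case $(+)$ with $a=\ul$. Here we adapt the comparison along a divide from \cite{YY}. For $t\ge T_0$ we have $\p_tW_l=-g(u_l)\le0$, while $\min W_l$ is nondecreasing. So if $z<-R$ is a minimum point of $W_l(\cdot,T_0)$, then $W_l(z,t)=W_l(z,T_0)$. On $y<z$ we have $g(u)\ge0$, so the flux in \eqref{Kato} satisfies $\sigma(u,u_l)(u-u_l)^+\ge-g(u_l)$. Testing with a linear cut-off on $[z-h,z]$ gives
\[
\int_{-\infty}^{z-h}(u-u_l)^+(y,t)\,dy\le\frac1h\int_{z-h}^z\big(W_l(y,T_0)-W_l(y,t)\big)\,dy .
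\]
The right side tends to $0$ with $h$. So $u\le u_l$ on $y<z$, and we enlarge $R$ to $-z$.

In the last two cases, \eqref{outer} follows from $u\le u_l$ and Lemma \ref{Lem-per}.
\end{proof}

Fix $R$ so that Lemma \ref{Lem-outer}, its mirror image and \eqref{Lip} hold for each of the finitely many speeds. Put $Y_0=-R$, $Y_{q+1}=R$ and
\[
\rho(t)=\max_{1\le i\le q}\ \osc_{[t,\infty)}Y_i .
\]

\begin{Lem}\label{Lem-inner}
For large $t$, $0\le i\le q$ and $Y_i(t)<y<Y_{i+1}(t)$,
\begin{equation}\label{inner1}
|u(y,t)-w_i|\le C\big(t^{-1}+H(t/2)\big)^{1/\kappa_i}.
\end{equation}
If moreover $|y-Y_j(t)|>\rho(t/2)$ for all $1\le j\le q$, then
\begin{equation}\label{inner2}
|u(y,t)-w_i|\le Ct^{-1/k}.
\end{equation}
\end{Lem}
\begin{proof}
By symmetry, it suffices to prove the upper bounds for $i<q$ and the lower bound for $i=0$.

\emph{Upper bounds.} Let $i<q$. Let $Z$ be Lipschitz on $[t/2,t]$, with $-R\le Z\le Y_{i+1}$ and $|Z'|\le h$. Put $\theta=C_1(t^{-1}+h)^{1/\kappa_i}$ and $v=w_i+\theta$. We claim that $u(y,t)\le v$ for $y<Z(t)$ if $C_1$ is large. We may assume that $\theta<\eta$.

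At time $t/2$ we have $u\le v$ on $y<-R$. For $i=0$ this follows from \eqref{outer}, and for $i>0$ from $u\le a+\eta$. By \eqref{shape},
\[
\sigma(u,v)\ge\lambda:=c\theta^{\kappa_i}\ge h+4R/t\qquad\text{on }\{y<Y_{i+1},\,u>v\}.
\]
Apply Lemma \ref{Lem-sweep} to the curve $\min\{Z(\tau),\,-R+\lambda(\tau-t/2)\}$, which equals $Z(t)$ at $\tau=t$. This proves the claim.

For \eqref{inner1}, take $Z=Y_{i+1}$ and $h=CH(t/2)$, as allowed by \eqref{Lip}. For \eqref{inner2}, take $Z\equiv\inf_{[t/2,\infty)}Y_{i+1}$ and $h=0$.

\emph{Lower bound for $i=0$.} Put $v=a-C_1t^{-1/\kappa_0}$, with $C_1$ large. We claim that $u(y,t)\ge v$ for $y>-R$. This inequality holds on $y>R$ throughout $[t/2,t]$.

In case $(-)$, we have $\sigma(v,u)\ge4R/t$ on $\{u<v\}$, and $u=u_l\ge v$ on $y<-R$ at time $t/2$. Apply Lemma \ref{Lem-sweep} to $(v,u)$, with $Z$ moving linearly from $-R$ to $R$.

In case $(+)$, \eqref{box} gives $u\ge a-\eta$ on $y>-R$ for large times. So $\sigma(v,u)\le-4R/t$ on $\{y>-R,\,u<v\}$. Apply the second form of Lemma \ref{Lem-sweep}, with $Z$ moving linearly from $R$ to $-R$.
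\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-rate}]
\emph{Step 1: the shifts.} Fix a large $t$. Let $P$ be the continuous function with $P(-R)=U(-R,t)$ that has slope $w_i$ on $(Y_i(t),Y_{i+1}(t))$, slope $a$ on $y<-R$, and slope $b$ on $y>R$. Estimate \eqref{inner2} holds on $[-R,R]$ outside a set of measure at most $2q\rho(t/2)$. On that set, $|u-P'|=o(1)$ by \eqref{inner1}. Hence
\[
|U(\cdot,t)-P|\le E(t):=Ct^{-1/k}+o(1)\rho(t/2)\qquad\text{on }[-R,R].
\]

By \eqref{outer} and its mirror image, $U(\cdot,t)\ge P-CE(t)$ on $\R$. The function $P$ is a maximum of affine functions with slopes in $A(s)$, and these are stationary solutions. So $U(\cdot,t')\ge P-CE(t)$ for all $t'\ge t$.

For an upper barrier, define $\widetilde P$ by changing the slope of $P$ on $y<-R$ to $\ul-\eta$ in case $(+)$, and leaving it unchanged in case $(-)$. Make the mirror change on $y>R$. Then $U(\cdot,t)\le\widetilde P+CE(t)$ on $\R$. In case $(+)$ this uses $u\ge\ul-\eta$, and in case $(-)$ it uses $u=u_l$ and Lemma \ref{Lem-per}. The slopes of $\widetilde P$ lie in an interval on which $g\ge0$. So (b) gives $U(\cdot,t')\le\widetilde P+CE(t)$ for all $t'\ge t$.

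Thus $|U(\cdot,t')-U(\cdot,t)|\le CE(t)$ on $[-R,R]$. By \eqref{Lip},
\[
\rho(t)\le Ct^{-1/k}+o(1)\rho(t/2).
\]
Now \eqref{iter} gives $\rho(t)\le Ct^{-1/k}$, which is \eqref{rate-shift}.

\emph{Step 2: near the shocks.} Let $Y_i(t)<y<Y_{i+1}(t)$. If $g'(w_i)=0$, then \eqref{inner1} gives
\[
|g(u)|\le C|u-w_i|^{\kappa_i+1}\le C\big(t^{-1}+H(t/2)\big)^{1+1/\kappa_i}.
\]
Otherwise $w_i$ is a non-sonic end state, and Lemmas \ref{Lem-glue} and \ref{Lem-per} give $|g(u)|\le Ct^{-1/m}$. Since $H\to0$, we obtain
\[
H(t)\le Ct^{-1/m}+o(1)H(t/2).
\]
By \eqref{iter}, $H(t)\le Ct^{-1/m}$. Then \eqref{inner1} yields $|u-w_i|\le Ct^{-1/(km)}$.

The piece $r_j$ belonging to this region satisfies $r_j(s)=w_i$. So $|r_j(x/t)-w_i|\le Ct^{-1/k}$ by \eqref{Holder}. With \eqref{inner2} and Step 1, this proves the remaining assertions for $|x-st|\le R$.

\emph{Step 3: away from the shocks.} We return to the original frame. Put $\delta=t^{-1/(k+1)}$ and $\ell=1/\delta$, so that $(\ell/t)^{1/k}=\delta$. Let $x$ be a Lebesgue point of $u(\cdot,t)$, and let $\bar v$ be the mean of $u(\cdot,t)$ over $(x,x+\ell)$.

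If $u(x,t)>\bar v$, then $u(\cdot,t)$ descends across every closed interval in $(\bar v,u(x,t))$. For large $t$, the value $u(x,t)$ is within $r/2$ of $\Con$, where $r$ is as in \eqref{Delta}. So Proposition \ref{Prop-descent} and \eqref{Delta} give $\min\{u(x,t)-\bar v,\,r/2\}\le C\delta$. By \eqref{K} and the convexity of $U^R$, we have $\bar v\le u^R((x+\ell)/t)+2K\delta$. Hence, for large $t$,
\begin{equation}\label{graph}
u(x,t)\le u^R\big((x+\ell)/t\big)+C\delta .
\end{equation}

Now let $s_jt+R<x<s_{j+1}t-R$, where $s_0=-\infty$ and $s_{n+1}=+\infty$. If $x+\ell<s_{j+1}t$, then \eqref{graph} and \eqref{Holder} give $u\le r_j(x/t)+C\delta$. Otherwise, \eqref{outer} for the speed $s_{j+1}$ and \eqref{Holder} give
\[
u\le\alpha_{j+1}+Ct^{-1/k}=r_j(s_{j+1})+Ct^{-1/k}\le r_j(x/t)+C\delta .
\]
The lower bound is symmetric. This step also covers $n=0$, that is, rarefaction waves and constants.
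\end{proof}

\section{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{Thm-sharp}]
\emph{The exponent $1/(k+1)$.} Let $\ul=\ur$ be a point of order $k$. Let $u_0-\ul$ be nonnegative, compactly supported and of positive mass. Put $\omega(t)=\|u(\cdot,t)-\ul\|_\infty$. By Lemma \ref{Lem-sweep}, the support of $u(\cdot,t)-\ul$ has length at most $C+C\int_0^t\omega^k$. If $\omega(t)=o(t^{-1/(k+1)})$, the mass would tend to zero, although it is conserved.

\emph{A periodic solution.} For the other exponents, take $\ul=0$ and $\ur=1$. Let $f$ be smooth, with $f(0)=0$, $f>0$ on $(0,1)$, and
\[
f(1+v)=-v+\frac{v^{m+1}}{m+1}\qquad\text{for small }|v| .
\]
Then $(0,1)$ is a gap with $s=0$, and $\ur$ is non-sonic of order $m$. With $\tau=t+t_0$ and $t_0$ large, set
\[
u_r=1+\tau^{-1/m}\varphi(\zeta),\qquad\zeta=x+t-\gamma\log\tau .
\]
Where $\varphi$ is smooth, the equation reduces to $m(\varphi^m-\gamma)\varphi'=\varphi$.

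For odd $m$, take $\gamma=0$ and $\varphi=\zeta^{1/m}$ on $(-1,1)$, extended with period $2$. The jumps from $1$ to $-1$ are admissible shocks.

For even $m$, take $\gamma=1$, and let $\nu>1$ solve $\nu^{m+1}+1=(m+1)(\nu+1)$. On a half-period $(0,\ell_0)$, let $\varphi$ increase from $1$ to $\nu$ according to $\zeta=\varphi^m-1-m\log\varphi$. Extend it by $\varphi(\zeta+\ell_0)=-\varphi(\zeta)$. The function $\frac{v^{m+1}}{m+1}-v-\frac m{m+1}$ vanishes at $-1$ and at $\nu$, and is negative in between. So the jump from $\nu$ to $-1$ satisfies the Rankine--Hugoniot and Oleinik conditions. By oddness, so does the jump from $-\nu$ to $1$.

In both cases $u_r$ is a periodic entropy solution of mean $1$ and of locally bounded variation.

Take $u_0=0$ for $x<0$ and $u_0=u_r(\cdot,0)$ for $x>0$. Then $u\in BV_{loc}$. For a.e.\ large $t$, its traces $u_\pm$ on the shock curve satisfy (see \cite{Dbook})
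\begin{equation}\label{RH}
X'=\sigma(u_-,u_+)\le f'(u_-).
\end{equation}
By the mirror image of Lemma \ref{Lem-glue}, $u=u_r$ on $x>X(t)$ for large $t$. Since $X'\to0$, we have $d\zeta/dt\to1$ along the curve. So there are arbitrarily late time intervals, of a fixed length, on which
\begin{equation}\label{kick}
1-u_+\ge ct^{-1/m},\qquad f(u_+)\ge ct^{-1/m}.
\end{equation}

\emph{The exponents $1/m$ and $1/k$.} Let $f(v)=v+v^2$ near $0$. Then Theorem \ref{Thm-shock} applies and $u_-=0$. On the intervals above, $X'=f(u_+)/u_+\ge ct^{-1/m}$. So neither $\sup_{x>X}|u-\ur|$ nor $|X-X_\infty|$ is $o(t^{-1/m})$. The choice $m=k$ also settles \eqref{rate-shift}.

\emph{The exponent $1/(km)$.} Let $f(v)=v^{k+1}$ near $0$. Then Theorem \ref{Thm-rate} applies with the given $k$ and $m$, and $r_0\equiv0$. By \eqref{RH} and \eqref{kick}, on the same intervals,
\[
ct^{-1/m}\le f(u_+)\le f(u_-)+f'(u_-)(u_+-u_-)\le C|u_-|^k .
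\]
Hence $\sup_{x<X(t)}|u-r_0|\ge|u_-|\ge ct^{-1/(km)}$ at arbitrarily large times.
\end{proof}

\begin{Rem}
In the last example the data are constant on the left. The incoming periodic wave, of size $t^{-1/m}$, makes the shock emit a wave of size $t^{-1/(km)}$ on its sonic side.

For even $m$, the spatial mean of $W_r$ in these examples is constant in time, because $f(u_r)$ has mean zero. So $c_r$ lies strictly between $\min W_r(\cdot,0)$ and $\max W_r(\cdot,0)$. The constants in \eqref{shift} therefore cannot in general be replaced by extrema of the initial primitives, as they can for convex fluxes.
\end{Rem}

\end{document}
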